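# Willmore energy at most 8π forces positive total mean curvature: the sharp range in the Scharrer–West theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed embedded surface in ℝ³ satisfies $\mathcal W+\sqrt\pi\,\mathcal T\ge 8\pi$, where $\mathcal W$ is the Willmore energy and $\mathcal T$ is the total mean curvature divided by the square root of the area. The inequality is sharp at the round sphere and, in every genus, at the double sphere. It determines exactly when the Willmore infimum with prescribed $\mathcal T$ and genus lies below $8\pi$, answering a question of Scharrer and West. We also show that their minimizers converge to a double sphere as $\mathcal T\downarrow0$, that no minimizer exists at $\mathcal T=0$, and that no minimizing torus exists at the interior value which their theorem omits.

## 1. Introduction

A *surface* is a smooth, closed, connected, embedded surface $\Sigma=\partial\Omega\subset\mathbb R^3$, with $\Omega$ bounded and open. Let $\nu$ be the outer normal, $H=\operatorname{div}_\Sigma\nu$, $h=H/2$, and let $A$ be the area. Put
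$$\mathcal W=\int_\Sigma h^2,\qquad \mathcal T=\frac1{\sqrt A}\int_\Sigma H,\qquad w=\frac{\mathcal W}{4\pi},\qquad \tau=\frac{\mathcal T}{4\sqrt\pi}.$$
Round spheres have $w=\tau=1$. Willmore's inequality says that $w\ge1$. Define
$$\beta_g(R)=\inf\{\mathcal W(\Sigma):\ \Sigma\text{ has genus }g,\ \mathcal T(\Sigma)=R\}.$$

### Previous results

**Theorem (Scharrer–West [SW, Theorem 1.1]).** *For every $g\ge0$ and every $R\in I:=(0,\sqrt{32\pi})\setminus\{4\sqrt\pi\}$, the infimum $\beta_g(R)$ is attained and is less than $8\pi$. The function $\beta_g$ is continuous on $(0,\sqrt{32\pi})$ and monotone on each side of $4\sqrt\pi$, where it equals the unconstrained infimum.*

The right endpoint of $I$ is explained by the Cauchy–Schwarz bound $\beta_g(R)\ge R^2/4$. Two questions are left open in [SW, §1.4].

1. Does $\beta_g(R)\to8\pi$ as $R\downarrow0$? The partial result there is that *axisymmetric spheres* with $\mathcal T\le0$ have $\mathcal W\ge6\pi$ [SW, Corollary 8.4].
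2. Is $\beta_g(4\sqrt\pi)$ attained for $g\ge1$, in particular for tori?

Scharrer, Schlierf and West [SSW] have since described how the minimizers degenerate at the right endpoint. That result does not cover the left endpoint.

Lower bounds for the signed integral $\int H$ are delicate. Minkowski's inequality $\mathcal T\ge4\sqrt\pi$ holds for convex surfaces and, by work of Huisken, for outward minimizing ones (see [AFM]). It fails for some surfaces with energy arbitrarily close to $4\pi$ [CEK], and $\mathcal T$ is unbounded below in general [DHMT]. The paper [AFM] and the recent preprints [M1, M2] treat versions with $|H|$ in place of $H$. A lower bound for $\int|H|$ does not determine the sign of $\int H$.

### New results

**Theorem A.** *Every surface, of any genus, satisfies*
$$\mathcal W+\sqrt\pi\,\mathcal T\ \ge\ 8\pi. \tag{1}$$
*More precisely,*
$$\tau\ge\frac{2-w}{\sqrt w},\qquad\text{and}\qquad \tau\ge\sqrt{6-2w}-\sqrt w\quad\text{if }w\le3. \tag{2}$$
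*Each inequality is strict unless $\Sigma$ is a round sphere. In particular, $\mathcal W\le8\pi$ implies $\int_\Sigma H>0$.*

This replaces $6\pi$ by the optimal constant $8\pi$, with no assumption on symmetry or topology. It leads to the following sharp form of the Scharrer–West theorem.

**Theorem B.** *Let $g\ge0$.*

1. *We have $\beta_g(R)\ge8\pi-\sqrt\pi R$ for all $R$, and $\beta_g(R)\ge8\pi+\sqrt{2\pi}\,|R|$ for $R\le0$. Moreover,*
$$\beta_g(R)<8\pi\iff 0<R<\sqrt{32\pi}.$$
2. *At $R=0$ and at $R=\sqrt{32\pi}$, the function $\beta_g$ is continuous from both sides and equals $8\pi$. Neither infimum is attained.*
3. *As $R\downarrow0$, the minimizers, scaled to area $8\pi$ and suitably translated, converge as varifolds to the unit sphere with multiplicity two. The enclosed volume tends to zero.*
4. *For $R\in[0,\sqrt{32\pi}]$, the infimum $\beta_1(R)$ is attained if and only if $R\in I$. Furthermore, $\beta_1(R)=2\pi^2$ exactly for $R\in[4\sqrt\pi,2^{5/4}\pi]$. For $R\in(4\sqrt\pi,2^{5/4}\pi]$ the minimizing torus is unique up to similarity.*

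Existence and the strict bound $\beta_g<8\pi$ on $I$ are taken from [SW]. That paper also notes the value and non-attainment of $\beta_0(\sqrt{32\pi})$. We do not decide attainment at $4\sqrt\pi$ for $g\ge2$, or outside $[0,\sqrt{32\pi}]$.

Theorem A also gives a sharp threshold for the Helfrich energy.

**Corollary C.** *Let $c_0\le0$. The unit sphere minimizes $\int(h-c_0)^2$ among all surfaces of area $4\pi$ if and only if $c_0\ge-\frac12$. In that case it is the only minimizer, up to translation.*

The main new tool is Proposition 1, which bounds $\mathcal W$ from below by the second moment of the number of intersections with a line. Its proof combines Simon's monotonicity identity [Si], the classical change of variables from pairs of points to chords (cf. [Po]), and a rank-two trace inequality.

## 2. Willmore energy and intersections with lines

Write an unoriented line as $L=z+\mathbb R\omega$, with $\omega$ in a hemisphere of $\mathbb S^2$ and $z\in\omega^\perp$. Use the measure $dL=d\omega\,dz$, and let $n(L)=\#(L\cap\Sigma)$. By Sard's theorem almost every line is transverse to $\Sigma$. For such a line, $n(L)$ is finite and even.

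The area formula for orthogonal projection gives, for Borel $f\ge0$,
$$\int\sum_{x\in L\cap\Sigma}f(x,\omega)\,dL=\int_\Sigma\int f(x,\omega)\,|\omega\cdot\nu(x)|\,d\omega\,dx. \tag{3}$$
Taking $f=1$ gives Crofton's formula, which also holds for $C^1$ surfaces:
$$\int n\,dL=\pi A. \tag{4}$$

For fixed $x$, the map sending $y\in\Sigma\setminus\{x\}$ to the direction $\omega$ of the line $xy$ has Jacobian $|\omega\cdot\nu(y)|/|x-y|^2$. Apply the area formula to this map and then use (3). For Borel $F\ge0$ we obtain
$$\iint_{\Sigma\times\Sigma}F(x,y)\,\frac{|\omega\cdot\nu(x)|\,|\omega\cdot\nu(y)|}{|x-y|^2}\,dy\,dx=\int\sum_{\substack{x,y\in L\cap\Sigma\\x\ne y}}F(x,y)\,dL. \tag{5}$$

**Proposition 1.** *Every surface satisfies*
$$\mathcal W\,A\ \ge\ 2\int n(L)^2\,dL .$$

*Proof.* Fix $x\in\Sigma$ and put
$$X(y)=\frac{2(y-x)}{|y-x|^2},\qquad k(x,y)=X(y)\cdot\nu(y).$$
Direct differentiation gives $\operatorname{div}_\Sigma X=k^2$. Apply the divergence theorem on $\Sigma\setminus B_\varepsilon(x)$. The boundary term tends to $-4\pi$ as $\varepsilon\to0$, so
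$$\int_\Sigma k^2\,dy=2\int_\Sigma hk\,dy-4\pi .$$
Completing the square and integrating in $x$ yields
$$(\mathcal W-4\pi)A=\iint_{\Sigma\times\Sigma}\big(h(y)-k(x,y)\big)^2\,dy\,dx. \tag{6}$$

Let $L$ be a transverse line with intersection points $x_i=z+t_i\omega$, $1\le i\le n$. Set
$$c_i=|\omega\cdot\nu(x_i)|,\qquad \phi_j=\frac{h(x_j)}{2\,\omega\cdot\nu(x_j)},\qquad B_{ij}=\sqrt{\frac{c_j}{c_i}}\,\big(1-\phi_j(t_j-t_i)\big).$$
For $i\ne j$ we have $k(x_i,x_j)=2\,\omega\cdot\nu(x_j)/(t_j-t_i)$. Hence
$$\big(h(x_j)-k(x_i,x_j)\big)^2\,\frac{|x_i-x_j|^2}{c_ic_j}=4B_{ij}^2 .$$
In (6), discard the pairs whose chord is tangent to $\Sigma$ at an endpoint, and apply (5). This gives
$$(\mathcal W-4\pi)A\ge4\int\sum_{i\ne j}B_{ij}^2\,dL .$$
Since $B_{ii}=1$, formula (4) reads $4\pi A=4\int\sum_iB_{ii}^2\,dL$. Adding the two, we get
$$\mathcal WA\ge4\int\sum_{i,j}B_{ij}^2\,dL. \tag{7}$$

Every column of the matrix $B$ lies in the span of the two vectors $(c_i^{-1/2})_i$ and $(t_ic_i^{-1/2})_i$. Let $\Pi$ be the orthogonal projection onto this span. By Cauchy–Schwarz for matrices,
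$$n^2=(\operatorname{tr}B)^2=(\operatorname{tr}\Pi B)^2\le2\sum_{i,j}B_{ij}^2 .$$
Inserting this in (7) proves the proposition. ∎

## 3. Proof of Theorem A

For a bounded open set $U$ with smooth boundary, let $A^*(U)$ be the least perimeter of a bounded set containing $U$. Write $A^*=A^*(\Omega)$. We use two known facts.

**(H1)** The value $A^*$ is attained by a bounded open set $\Omega^*\supset\Omega$, the strictly outward minimizing hull. Its boundary $S$ is $C^{1,1}$. Its mean curvature $h_S$ vanishes on $S\setminus\Sigma$, and $h_S=h\ge0$ almost everywhere on $C:=S\cap\Sigma$. See [SWZ], [HI, §1] and [AFM, §5].

**(H2)** Every bounded open $U\subset\mathbb R^3$ with smooth boundary satisfies
$$\int_{\partial U}|h|\ge\sqrt{4\pi A^*(U)} .$$
This is the extended Minkowski inequality [AFM, Theorem 1.1].

Write $S$ as a $C^{1,1}$ graph over a nearby smooth surface, along a smooth outward transverse vector field. Mollify the graph function and add a small positive constant. This produces smooth open sets $U_i\supset\Omega^*$ with
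$$\partial U_i\to S\quad\text{in }C^1\cap W^{2,2}. \tag{8}$$
Since $A^*(U_i)\ge A^*$, we may pass to the limit in (H2) and use (H1). We obtain
$$\int_\Sigma h_+\ \ge\ m:=\int_Ch\ =\ \int_S|h_S|\ \ge\ \sqrt{4\pi A^*}. \tag{9}$$

**Lemma 2.** *We have $\dfrac{A^*}A\ge\dfrac1w$ and $\dfrac{A^*}A\ge\dfrac{3-w}2$.*

*Proof.* Let $\Lambda$ be the measure of the set of lines with $n>0$. A line that meets $\Sigma$ transversally passes through $\Omega\subset\Omega^*$, so it meets $S$ at least twice. Crofton's formula for $S$ therefore gives $2\Lambda\le\pi A^*$.

By Proposition 1, Cauchy–Schwarz and (4),
$$4\pi wA\ge2\int n^2\,dL\ge\frac{2\pi^2A^2}{\Lambda}\ge\frac{4\pi A^2}{A^*}.$$
This is the first bound.

For even $n$ we have $(n-2)(n-4)\ge0$, that is, $n^2\ge6n-8$. Integrating over $\{n>0\}$ gives
$$4\pi wA\ge12\pi A-16\Lambda\ge12\pi A-8\pi A^*.$$
This is the second bound. ∎

The first bound extends the Müller–Röger inequality $\mathcal W\ge A$ for surfaces in the unit ball [MR] to arbitrary containers of $\Omega$.

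*Proof of Theorem A.* By (9) and Cauchy–Schwarz,
$$\int_\Sigma h=2\int_\Sigma h_+-\int_\Sigma|h|\ \ge\ 2m-\int_\Sigma|h|\ \ge\ 2\sqrt{4\pi A^*}-\sqrt{\mathcal WA}. \tag{10}$$
Dividing by $\sqrt{4\pi A}$ gives $\tau\ge2\sqrt{A^*/A}-\sqrt w$. Lemma 2 now yields both inequalities in (2).

Inequality (1) says that $\tau\ge2-w$. For $w\ge2$ it follows from the first inequality in (2). For $1\le w\le2$, put $s=\sqrt w$ and note that
$$6-2s^2-(2+s-s^2)^2=(s-1)^2(2-s^2)\ge0 .$$
Thus $\sqrt{6-2w}-\sqrt w\ge2-w$, and (1) follows from the second inequality in (2).

Equality in (1) or (2) forces $\int|h|=\sqrt{\mathcal WA}$ in (10). Then $|h|$ is constant, so $h$ is constant by connectedness. By Alexandrov's theorem, $\Sigma$ is a round sphere. ∎

## 4. Convergence to the double sphere

The next statement requires neither minimality nor a bound on the genus.

**Proposition 3.** *Let $\Sigma_j=\partial\Omega_j$ be surfaces of area $8\pi$ with $\mathcal T(\Sigma_j)\to0$ and $\limsup\mathcal W(\Sigma_j)\le8\pi$. After translations, $\Sigma_j$ converges as a varifold to $\mathbb S^2$ with multiplicity two, and $|\Omega_j|\to0$.*

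*Proof.* We mostly suppress the index $j$. Theorem A gives $\mathcal W\to8\pi$, and Lemma 2 gives $\liminf A^*\ge4\pi$. Since $\int h\to0$, the chain (10) forces
$$A^*\to4\pi,\qquad m\to4\pi,\qquad\int_\Sigma|h|\to8\pi .$$
Hence $\int_\Sigma(|h|-1)^2\to0$, and
$$\int_Sh_S^2=m+\int_C|h|\,(|h|-1)\to4\pi .$$

By (8) there are smooth bounded open sets $V_j\supset\Omega_j$ whose boundaries have area and Willmore energy both tending to $4\pi$. For large $j$, the boundary $\partial V_j$ is connected by Willmore's inequality. It has genus zero, since positive genus requires energy at least $2\pi^2$ [MN]. By Gauss–Bonnet, its trace-free second fundamental form $\mathrm{II}^\circ$ tends to zero in $L^2$.

By De Lellis–Müller [DM, Theorem 1.1], a surface of area $4\pi$ with small $\|\mathrm{II}^\circ\|_{L^2}$ has, after translation, a parametrization over $\mathbb S^2$ whose $W^{2,2}$-distance from the identity is $O(\|\mathrm{II}^\circ\|_{L^2})$. Since $W^{2,2}(\mathbb S^2)\subset C^0$, we can translate so that $\Sigma_j\subset B_{r_j}(0)$ with $r_j\to1$.

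Write $x=p\nu+x^\top$ on $\Sigma$. The divergence theorem gives $\int hp=A$. Therefore
$$\int_\Sigma\Big[(h-p)^2+|x^\top|^2+(r_j^2-|x|^2)\Big]=\mathcal W-2A+r_j^2A\to0 .$$
All three terms in the integrand are nonnegative. It follows that
$$\int_\Sigma\Big[\big|1-|x|^2\big|+|h\nu-x|+|\nu\otimes\nu-x\otimes x|\Big]\to0, \tag{11}$$
and that $3|\Omega_j|=\int p=\int h+o(1)\to0$.

Let $\mu$ be a subsequential limit of the area measures. It has mass $8\pi$, and by (11) it is supported on $\mathbb S^2$. Extend $f\in C^\infty(\mathbb S^2)$ to a smooth function on $\mathbb R^3$ that is $0$-homogeneous near $\mathbb S^2$. The divergence theorem gives
$$\int_\Sigma\big(\Delta f-\nabla^2f(\nu,\nu)\big)=2\int_\Sigma h\,\nu\cdot\nabla f .$$
Passing to the limit with (11), we get $\int\Delta_{\mathbb S^2}f\,d\mu=0$ for all $f$. So $\mu$ is a constant multiple of the area measure of $\mathbb S^2$, and the multiple is two. By (11) the tangent planes converge as well. The limit does not depend on the subsequence, which proves varifold convergence. ∎

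## 5. Upper bounds for $\beta_g$

We adjust $\mathcal T$ by small one-sided bumps. Bumps are used for related purposes in [DHMT, CEK].

**Lemma 4.** *Let $\Sigma_j$ be surfaces of genus $g$ with*
$$A(\Sigma_j)\to A_0\in(0,\infty),\qquad\mathcal T(\Sigma_j)\to R_0,\qquad\limsup\mathcal W(\Sigma_j)\le W_0 .$$
*Suppose that $\Sigma_j$ contains the graph of a function $u_j$ over a fixed closed disc centred at $0\in\mathbb R^2$, and that no point of $\Sigma_j$ lies vertically above this graph. Suppose that $u_j\to u$ in $C^2$ and $\nabla u(0)=0$. Then for every $\varepsilon>0$ we have $\beta_g\le W_0+2\varepsilon$ on a neighbourhood of $R_0$.*

*Proof.* For the graph of $v$ with upward normal,
$$H\,dA=\Big(-\Delta v+\frac{\nabla^2v(\nabla v,\nabla v)}{1+|\nabla v|^2}\Big)dx .$$
Take $v(x)=s\varphi(|x|)$ with $\varphi\in C_c^\infty((0,1))$. Integration by parts gives
$$\int H\,dA=-2\pi\int_0^1\big(s\varphi'-\arctan(s\varphi')\big)\,dr=-\frac{2\pi}3s^3\int_0^1(\varphi')^3\,dr+O(s^5).$$
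Choose $\varphi_-\ge0$ with $\int(\varphi_-')^3>0$; a steep rise followed by a gentle descent will do. Put $\varphi_+(r)=\varphi_-(1-r)$. Fix $a>0$ so small that:

- the graphs of $s\varphi_\pm(|x|)$, $0\le s\le a$, have Willmore energy less than $\varepsilon$;
- their total mean curvatures $M_\pm$ at $s=a$ satisfy $M_-<0<M_+$.

Now add $s\ell\,\varphi_\pm(|x|/\ell)$ to $u$. As $\ell\to0$, the functions $(u(\ell x)-u(0))/\ell$ tend to zero in $C^2$ on the unit disc. By scaling, for small $\ell$ the Willmore energy increases by less than $2\varepsilon$, for every $s\in[0,a]$. At $s=a$, the integral $\int H$ changes by $\ell M_\pm+o(\ell)$ and the area changes by $O(\ell^2)$.

Make the same modification to $u_j$. Since $\varphi_\pm\ge0$, this gives embedded surfaces $\Sigma_j^{\pm,s}$ of genus $g$, whose outer normal on the graph points upward. Moreover,
$$R_\pm:=\lim_{j\to\infty}\mathcal T(\Sigma_j^{\pm,a})=R_0+\ell M_\pm A_0^{-1/2}+o(\ell).$$
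Fix $\ell$ so small that also $R_-<R_0<R_+$. The two families join at $s=0$. By the intermediate value theorem, each $R\in(R_-,R_+)$ is a value of $\mathcal T$ on one of them for all large $j$. Hence $\beta_g(R)\le W_0+2\varepsilon$. ∎

We apply the lemma at three values of $R_0$.

**The endpoints.** Following Ndiaye and Schätzle, [SW, Proposition 6.1 and its proof] constructs two sequences of genus $g$ surfaces with $\mathcal W<8\pi$. After scaling, both have area tending to $8\pi$.

- The first has $\mathcal T\to0$. It consists of two concentric spheres with radii tending to $1$, modified only in shrinking neighbourhoods of $g+1$ fixed points.
- The second has $\mathcal T\to\sqrt{32\pi}$. It consists of two unit spheres converging to an externally tangent pair, modified only in a shrinking neighbourhood of the contact point.

After a rotation, a top spherical cap provides the graph required in Lemma 4. Thus, for $R_0\in\{0,\sqrt{32\pi}\}$,
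$$\beta_g(R_0)\le8\pi\qquad\text{and}\qquad\limsup_{R\to R_0}\beta_g(R)\le8\pi. \tag{12}$$

**The value $4\sqrt\pi$.** The bound (13) below is stated in [SW]; we include a short proof. Let $\Sigma$ have genus $g$, placed so that $0\in\Sigma\subset\{x_3\ge0\}$. Let
$$\iota(x)=\frac{x+e_3}{|x+e_3|^2},\qquad\Sigma_j=\iota(j\Sigma).$$
Then $\mathcal W(\Sigma_j)=\mathcal W(\Sigma)$ by conformal invariance. Away from the origin, $\Sigma_j$ converges smoothly, with multiplicity one, to the sphere with diameter $[0,e_3]$.

The surfaces $j\Sigma$ have uniformly quadratic area growth, so $\Sigma_j\cap B_\delta(0)$ has area $O(\delta^2)$ uniformly in $j$. By Cauchy–Schwarz its total mean curvature is $O(\delta)$. Hence $A(\Sigma_j)\to\pi$ and $\mathcal T(\Sigma_j)\to4\sqrt\pi$. Lemma 4, applied near $e_3$, gives
$$\beta_g(4\sqrt\pi)\le\mathcal W(\Sigma)\quad\text{for every surface }\Sigma\text{ of genus }g. \tag{13}$$

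## 6. Conformal images of the Clifford torus

By Marques–Neves [MN, Theorem A], every torus has $\mathcal W\ge2\pi^2$. Equality holds exactly for the surfaces similar to a stereographic projection of
$$\mathbb T=\big\{\tfrac1{\sqrt2}(e^{i\theta},e^{i\phi})\big\}\subset\mathbb S^3\subset\mathbb C^2$$
from a point $a\in\mathbb S^3\setminus\mathbb T$. By the symmetries of $\mathbb T$ we may take $a=(\cos\alpha,\sin\alpha)$ with $0\le\alpha<\pi/4$. Call the projected torus $\Sigma_\alpha$.

The isoperimetric ratios of these tori are studied in [YC, BYY]. Their normalized total mean curvature has the following closed form.

**Proposition 5.** *With $X=(1-\sin2\alpha)/2\in(0,\frac12]$,*
$$\tau(\Sigma_\alpha)^2=\int_0^{\pi/2}\sqrt{X\sin^2t+(1-X)\cos^2t}\;dt. \tag{14}$$
*Consequently, $\alpha\mapsto\mathcal T(\Sigma_\alpha)$ is a bijection from $[0,\pi/4)$ onto $(4\sqrt\pi,\,2^{5/4}\pi]$.*

*Proof.* The projection pulls the Euclidean metric back to $\rho^2g_{\mathbb S^3}$, where $\rho=(1-a\cdot x)^{-1}$. The torus $\mathbb T$ is minimal and has area element $\frac12d\theta\,d\phi$. Its normal $N=\frac1{\sqrt2}(e^{i\theta},-e^{i\phi})$ points into the component containing $a$, so it corresponds to the outer normal of $\Sigma_\alpha$. The conformal change formulas give
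$$A=\int_{\mathbb T}\rho^2,\qquad\int_{\Sigma_\alpha}h=\int_{\mathbb T}\partial_N\rho=\int_{\mathbb T}\rho^2\,a\cdot N .$$

For $s>|p|+|q|$ define
$$G(s,p,q)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{d\theta\,d\phi}{s-p\cos\theta-q\cos\phi}.$$
At the point $(s,p,q)=(1,\cos\alpha/\sqrt2,\sin\alpha/\sqrt2)$ we then have
$$A=-2\pi^2\,\partial_sG,\qquad\int_{\Sigma_\alpha}h=2\pi^2(p\partial_p-q\partial_q)G. \tag{15}$$

Integrating in $\phi$ gives
$$G=\frac1\pi\int_0^\pi\frac{d\theta}{\sqrt{(s-q-p\cos\theta)(s+q-p\cos\theta)}} .$$
The substitution $\tan\frac\theta2=\sqrt{\frac{s-q-p}{s-q+p}}\,\tan t$ turns this into
$$G=\frac2\pi\int_0^{\pi/2}\frac{dt}{\psi},\qquad\psi=\sqrt{X\sin^2t+Y\cos^2t},$$
where $X=s^2-(p+q)^2$ and $Y=s^2-(p-q)^2$.

The operator $\partial_s$ sends both $X$ and $Y$ to $2s$. The operator $p\partial_p-q\partial_q$ sends both to $-2(p^2-q^2)$. So (15) becomes
$$A=4\pi\int_0^{\pi/2}\psi^{-3}\,dt,\qquad\int_{\Sigma_\alpha}h=(p^2-q^2)A .$$
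At our point $p^2+q^2=\frac12$. Hence $X=(p-q)^2=(1-\sin2\alpha)/2$, $Y=(p+q)^2=1-X$, and $(p^2-q^2)^2=XY$.

Finally, $\psi''+\psi=XY\psi^{-3}$, and $\psi'$ vanishes at $0$ and $\pi/2$. Therefore
$$\tau^2=\frac{XYA}{4\pi}=\int_0^{\pi/2}XY\psi^{-3}\,dt=\int_0^{\pi/2}\psi\,dt,$$
which is (14).

The right side of (14) is strictly concave in $X\in[0,1]$ and symmetric about $\frac12$. It therefore increases strictly on $[0,\frac12]$, from $1$ to $\pi/(2\sqrt2)$. Since $\mathcal T=4\sqrt\pi\,\tau>0$, the last claim follows. ∎

## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.*

*Part 1.* The first bound is (1). If $\tau\le0$, then (2) gives $w-2\ge|\tau|\sqrt w$. Hence $w\ge2$, and so $w\ge2+\sqrt2\,|\tau|$. This is the second bound. For $R\ge\sqrt{32\pi}$ we have $\beta_g(R)\ge R^2/4\ge8\pi$. On $I$ we have $\beta_g<8\pi$ by [SW], and (13) extends this to $4\sqrt\pi$.

*Part 2.* Combine $\beta_g(R)\ge\max\{8\pi-\sqrt\pi R,\ R^2/4\}$ with (12). This gives the values and the continuity. A minimizer at $0$ would have $\mathcal W=8\pi$ and $\mathcal T=0$, contradicting Theorem A. A minimizer at $\sqrt{32\pi}$ would have $\mathcal W=\mathcal T^2/4$, hence constant mean curvature. By Alexandrov's theorem it would be round, contradicting $\mathcal W=8\pi$.

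*Part 3.* The minimizers have $\mathcal W<8\pi$, so Proposition 3 applies.

*Part 4.* By (13) and [MN], $\beta_1(4\sqrt\pi)=2\pi^2$. A minimizer would be similar to some $\Sigma_\alpha$, but Proposition 5 gives $\mathcal T(\Sigma_\alpha)>4\sqrt\pi$. So there is no minimizer at $4\sqrt\pi$. Together with Part 2 and the existence theorem of [SW], this proves the first assertion.

For $R\in(4\sqrt\pi,2^{5/4}\pi]$, exactly one $\Sigma_\alpha$ has $\mathcal T=R$. By [MN], $\beta_1(R)=2\pi^2$ and this torus is the only minimizer up to similarity. For any other $R\in I$, a minimizer exists and is not similar to any $\Sigma_\alpha$, so $\beta_1(R)>2\pi^2$. Outside $(0,\sqrt{32\pi})$ we have $\beta_1\ge8\pi>2\pi^2$. ∎

*Proof of Corollary C.* Put $\lambda=-2c_0\ge0$. For $A=4\pi$,
$$\int_\Sigma(h-c_0)^2=4\pi\,(w+\lambda\tau+c_0^2).$$
If $\lambda\le1$, Willmore's inequality and (1) give
$$w+\lambda\tau=(1-\lambda)w+\lambda(w+\tau)\ge1+\lambda,$$
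with equality only for the round sphere. If $\lambda>1$, then $\beta_0(0)=8\pi$ provides surfaces with $w+\lambda\tau$ arbitrarily close to $2<1+\lambda$. So the sphere is not a minimizer. ∎
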